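# A short proof of the characterization of Parovičenko median spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kubiś, Kucharski and Turek characterized κ-Parovičenko compact median spaces by three conditions on clopen halfspaces. We give a short proof from the definitions. It rests on one observation: under the first condition, any small, pairwise consistent set of requirements of the form $g[H]\subseteq C$ is met by a continuous median-preserving map $g$. Both lifting and surjectivity can be enforced by such requirements. The proof also covers singular κ. For κ = ω, the zero-dimensionality clause of the original statement is false, and we prove the corrected statement.

## 1. The theorem

Let $X$ be a nonempty compact Hausdorff space with a symmetric ternary operation $m$. A set $C\subseteq X$ is *convex* if $m(a,b,z)\in C$ for all $a,b\in C$ and $z\in X$. A *screen* is a pair $(E,F)$ of closed convex sets with $E\cup F=X$. It *separates* a pair of points $(x,y)$ if $x\notin F$ and $y\notin E$. We call $X$ a *compact median space* if every pair of distinct points is separated by a screen. This agrees with the definition in [KKT], as we check in Section 2.

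A *morphism* is a continuous map preserving $m$, and an *epimorphism* is a surjective morphism. A *halfspace* is a convex set with convex complement. We write $H(X)$ for the family of clopen halfspaces and $H(X)^+$ for the nonempty ones. A family of sets is *linked* if any two members, possibly equal, meet. The intersection of the empty family is the whole space. The weight $w(X)$ is the least size of a base, so $w(X)<\omega$ means that $X$ is finite.

**Theorem.** *Let $\kappa$ be an infinite cardinal. For a compact median space $P$, the following are equivalent.*

**(a)** *$P$ is $\kappa$-Parovičenko: for all epimorphisms $q\colon P\to L$ and $f\colon K\to L$ with $w(K),w(L)<\kappa$, there is an epimorphism $g\colon P\to K$ with $f\circ g=q$.*

**(b)** *For every epimorphism $q\colon P\to L$ with $w(L)<\kappa$ and every screen $(E,F)$ of $L$, there is $H\in H(P)$ with $q[H]=E$ and $q[P\setminus H]=F$.*

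**(c)** *$P$ is zero-dimensional if $\kappa>\omega$, and the following three conditions hold.*

- **(M1)** *If $\mathcal A,\mathcal B\subseteq H(P)$ have size $<\kappa$ and $\bigcup\mathcal A\cap\bigcup\mathcal B=\emptyset$, then some $H\in H(P)$ contains $\bigcup\mathcal A$ and misses $\bigcup\mathcal B$.*
- **(M2)** *If $\mathcal A\subseteq H(P)$ is linked and $|\mathcal A|<\kappa$, then $\bigcap\mathcal A$ contains a member of $H(P)^+$.*
- **(M3)** *Every member of $H(P)^+$ contains two disjoint members of $H(P)^+$.*

### Previous work

This is the main result of Kubiś, Kucharski and Turek [KKT, Theorem 4.4], a median analogue of the theory begun by Parovičenko [P]. They state it for regular $\kappa$, and they include zero-dimensionality in (c) also for $\kappa=\omega$. Section 5 shows that an $\omega$-Parovičenko space need not be zero-dimensional. Every other assertion of their theorem is contained in the one above.

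Theirs is the only earlier proof I know. It has three parts.

- For (c)⇒(b), it uses results on normal subbases and halfspaces (their Lemmas 3.5 and 3.6, and [K, Corollary V.1.3]).
- For (b)⇒(a), it embeds $K$ in a Tychonoff cube and replaces $K$ by a zero-dimensional cover (Theorem 3.2, Lemma 4.1). It then decomposes the map into a transfinite inverse sequence of elementary extensions (Theorem 3.3, cf. [KK], and Lemma 3.4) and lifts along that sequence.
- For (a)⇒(c), it constructs three test spaces, one of them a superextension. Zero-dimensionality comes from the Urysohn lemma of van Mill and Wattel [vMW].

### What is new

We prove (c)⇒(a) directly from an elementary extension lemma, Lemma 3, which applies to every target $K$ of weight $<\kappa$. This implication now uses no auxiliary median space, and its recursions only choose halfspaces of $P$. In the other direction, all three conditions follow from one consequence of (b).

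The cube embedding theorem, the zero-dimensional cover, both inverse-limit decompositions, the subbase results and the superextension are no longer needed. Two known separation facts remain, and we prove them together in Lemma 2. Nothing beyond textbook general topology is assumed.

Several ingredients are borrowed. The space $(E\times\{0\})\cup(F\times\{1\})$, quotients by families of halfspaces, and the idea of placing halfspaces in the fibres over a dense set occur in [KKT]. Treating one generator at a time is the pattern of Sikorski's extension theorem [S]. Defining a map by intersecting linked families is familiar from superextensions [GJV, vM].

## 2. Preliminaries

Compact median spaces have the **Helly property**: *every linked family of closed convex sets has a common point.* By compactness it suffices to treat finite families. Given $n\ge3$ sets, choose by induction, for $i=1,2,3$, a point $x_i$ lying in all of them except possibly the $i$-th. Then $m(x_1,x_2,x_3)$ lies in all of them.

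In [KKT], a compact median space is defined by an interval convexity with the finite Helly property in which screens separate points. The median is the unique point of $[x,y]\cap[y,z]\cap[z,x]$, where $[a,b]$ is the convex hull of $\{a,b\}$. Then $[a,b]=\{m(a,b,z):z\in X\}$, so their convex sets are convex sets in our sense and conversely. In the other direction, our convex sets form such a convexity, with median $m$. The definitions therefore agree.

Call a set *stable* if it is closed under $m$. We use the following immediate facts.

- Intersections of convex sets are convex. In particular, by screening, singletons are convex.
- Preimages of closed convex sets under morphisms are closed and convex. So are their images under epimorphisms.
- A union of two convex sets is stable, since two of any three points lie in the same one.
- Products and nonempty closed stable subsets of compact median spaces are compact median spaces. So are $[0,1]$ and $\{0,1\}$, with $m$ the middle value.

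**Lemma 1.** *Let $g\colon X\to Y$ be a function between compact median spaces. Suppose that every pair of distinct points of $Y$ is separated by a screen $(E,F)$ for which $X$ has a screen $(A,B)$ with $g[A]\subseteq E$ and $g[B]\subseteq F$. Then $g$ is a morphism.*

*Proof.* Each of the resulting sets $(A\times E)\cup(B\times F)$ is closed and stable, and contains the graph of $g$. If $y\ne g(x)$, take one for which $(E,F)$ separates $(y,g(x))$. Then $y\notin F$ and $x\notin A$, so this set omits $(x,y)$. Thus the graph is the intersection of these sets. It is closed, so $g$ is continuous, and it is stable, so $g$ preserves $m$. ∎

Both parts of the next lemma are known: see [R, Proposition 5.4] for (i) and [vMW, Theorem 3.3] for (ii).

**Lemma 2.** *Let $x\neq y$ be points of a compact median space $X$.*

*(i) If $X$ is zero-dimensional, some clopen halfspace contains $x$ but not $y$.*

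*(ii) There is a morphism $u\colon X\to[0,1]$ with $u(x)=0$ and $u(y)=1$.*

*Proof.* Let $A,B$ be disjoint closed sets, and let $J_0$ be a closed convex set meeting both. By compactness and Zorn's lemma, there is a minimal closed convex $J\subseteq J_0$ meeting both. Let $(E,F)$ be a screen separating some pair in $(J\cap A)\times(J\cap B)$. Then $J\cap E$ and $J\cap F$ are proper subsets of $J$ meeting $A$ and $B$ respectively. Minimality gives
$$J\cap E\cap B=\emptyset=J\cap F\cap A. \tag{1}$$

(i) Let $A\ni x$ and $B\ni y$ be complementary clopen sets, and let $J_0$ be the smallest closed convex set containing $x$ and $y$. By (1), $J\cap E\cap F=\emptyset$. Since $J$ meets both $E$ and $F$, Helly gives $E\cap F=\emptyset$. So $E$ and $F$ are complementary clopen halfspaces. Neither contains $J_0$, so neither contains both $x$ and $y$.

(ii) If $A,B$ are nonempty and convex, take $J_0=X$. Then (1) and Helly give $E\cap B=\emptyset=F\cap A$. This allows us to run Urysohn's construction.

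Start with the screens $(E_0,F_0)=(\{x\},X)$ and $(E_1,F_1)=(X,\{y\})$. At the midpoint $t$ of neighbouring dyadic rationals $r<s$ already treated, insert a screen $(E_t,F_t)$ with $E_r\cap F_t=\emptyset=E_t\cap F_s$. Then $E_r\cap F_s=\emptyset$ for all dyadic $r<s$ in $[0,1]$. The function $u(z)=\inf\{r:z\in E_r\}$ maps $E_r$ into $[0,r]$ and $F_r$ into $[r,1]$. Hence $u(x)=0$, $u(y)=1$, and $u$ is a morphism by Lemma 1. ∎

## 3. The extension lemma

Fix compact median spaces $P$ and $K$. A *constraint* is a pair $(H,C)$, where $H\in H(P)$ and $C\subseteq K$ is closed and convex. A function $g\colon P\to K$ *satisfies* it if $g[H]\subseteq C$. A set $\Gamma$ of constraints is *consistent* if, for all $(H,C),(H',C')\in\Gamma$,
$$H\cap H'\ne\emptyset\ \Longrightarrow\ C\cap C'\neq\emptyset .$$
If some function, continuous or not, satisfies all of $\Gamma$, then $\Gamma$ is clearly consistent.

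**Lemma 3.** *Suppose that $P$ satisfies (M1) and $w(K)<\kappa$. Then every consistent set $\Gamma$ of fewer than $\kappa$ constraints is satisfied by a morphism $g\colon P\to K$.*

*Proof.* Let $(E,F)$ be a screen of $K$ with $E,F\ne\emptyset$. Put
$$\mathcal A=\{A:(A,C)\in\Gamma,\ C\cap F=\emptyset\},\qquad \mathcal B=\{B:(B,C)\in\Gamma,\ C\cap E=\emptyset\}.$$
A subset of $K$ missing $F$ is disjoint from any subset missing $E$. So consistency gives $\bigcup\mathcal A\cap\bigcup\mathcal B=\emptyset$. By (M1), there is $H\in H(P)$ such that $H$ misses $\bigcup\mathcal B$ and $P\setminus H$ misses $\bigcup\mathcal A$. This says exactly that
$$\Gamma\cup\{(H,E),\ (P\setminus H,F)\}$$
is consistent.

As $(E,F)$ ranges over the screens with nonempty sides, the open sets $(K\setminus F)\times(K\setminus E)$ cover the complement of the diagonal in $K^2$. Since $w(K^2)<\kappa$, some $\lambda<\kappa$ of these screens already separate all pairs of distinct points. Apply the preceding step to them one after another, taking unions at limit stages. There are never more than $|\Gamma|+2\lambda<\kappa$ constraints, so we end with a consistent set $\Gamma^*\supseteq\Gamma$.

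For $x\in P$, the family $\{C:(H,C)\in\Gamma^*,\ x\in H\}$ is linked. By Helly, we may choose $g(x)$ in its intersection. Then $g$ satisfies $\Gamma^*$, and the added constraints make it a morphism by Lemma 1. ∎

## 4. Proof of the theorem

### (c)⇒(a)

Let $q\colon P\to L$ and $f\colon K\to L$ be as in (a).

**Step 1.** *There is $\mathcal S\subseteq H(P)$ with $|\mathcal S|<\kappa$ such that, writing $\mathcal S_x=\{H\in\mathcal S:x\in H\}$,*
$$\bigcap\mathcal S_x\subseteq q^{-1}(q(x))\quad\text{for all }x\in P. \tag{2}$$

If $\kappa=\omega$, then $L$ is finite, and $\mathcal S=\{q^{-1}[H]:H\in H(L)\}$ works by Lemma 2(i).

Otherwise $P$ is zero-dimensional. The complement of the diagonal in $L^2$ is a union of fewer than $\kappa$ compact sets, namely closures of basic open sets. Hence so is its preimage $\{(x,y)\in P^2:q(x)\ne q(y)\}$. By Lemma 2(i), each of these compact subsets of $P^2$ is covered by finitely many sets $H\times(P\setminus H)$ with $H\in H(P)$. Let $\mathcal S$ consist of all the $H$ used.

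**Step 2.** *Each fibre of $q$ contains $\kappa$ pairwise disjoint members of $H(P)^+$.*

Fix $x$ in the fibre. Recursively for $\alpha<\kappa$, use (M2) and then (M3) to choose disjoint $A_\alpha,B_\alpha\in H(P)^+$ inside
$$\bigcap\mathcal S_x\cap\bigcap_{\beta<\alpha}B_\beta .$$
Here (M2) applies because the earlier $B_\beta$ form a chain of nonempty subsets of the nonempty set $\bigcap\mathcal S_x$. The sets $A_\alpha$ are pairwise disjoint, and they lie in the fibre by (2).

**Step 3.** Let $D\subseteq K$ be dense with $|D|<\kappa$. By Step 2, choose pairwise disjoint sets $G_d\in H(P)^+$, for $d\in D$, with $G_d\subseteq q^{-1}(f(d))$. Consider the constraints
$$(G_d,\{d\})\quad(d\in D),\qquad\qquad \bigl(H,\ f^{-1}[q[H]]\bigr)\quad(H\in\mathcal S).$$
They are satisfied by any function that sends each $G_d$ to $d$ and every remaining point $x$ into $f^{-1}(q(x))$. So they are consistent, and Lemma 3 gives a morphism $g\colon P\to K$ satisfying them.

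The image of $g$ is closed and contains $D$, so $g$ is onto. For $x\in P$, the constraints of the second kind say that the nonempty closed convex set $q^{-1}(f(g(x)))$ meets every member of $\mathcal S_x$. By Helly it meets $\bigcap\mathcal S_x$. Now (2) gives $f(g(x))=q(x)$.

### (a)⇒(b)

The set $K=(E\times\{0\})\cup(F\times\{1\})$ is closed and stable in $L\times\{0,1\}$. It has weight $<\kappa$ and projects onto $L$. Lift $q$ to an epimorphism $g\colon P\to K$ and put $H=g^{-1}[E\times\{0\}]$. Then $H\in H(P)$. Since $g$ is onto, $q[H]=E$ and $q[P\setminus H]=F$.

### (b)⇒(c)

Let $(E,F)$ be a screen of $P$ whose sides are intersections of fewer than $\kappa$ clopen halfspaces. The characteristic functions of these halfspaces define an epimorphism $q$ of $P$ onto a closed stable subset of $\{0,1\}^\lambda$, for some $\lambda<\kappa$. Both $E$ and $F$ are unions of fibres of $q$. Applying (b) to the screen $(q[E],q[F])$ therefore gives $H\in H(P)$ such that
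$$H\subseteq E,\qquad P\setminus H\subseteq F,\qquad\text{and both $H$ and $P\setminus H$ meet $E\cap F$ if } E\cap F\neq\emptyset. \tag{3}$$
For the last assertion, note that both sets meet every fibre contained in $E\cap F$. The three conditions follow from (3).

- **(M1).** Take $E=P\setminus\bigcup\mathcal B$ and $F=P\setminus\bigcup\mathcal A$.
- **(M2).** Take $F=P$ and $E=\bigcap\mathcal A$, which is nonempty by Helly.
- **(M3).** Given $A\in H(P)^+$, take $E=A$ and $F=P$. Then $\emptyset\ne H\subsetneq A$. Applying (M2) to $\{A,P\setminus H\}$ gives a member of $H(P)^+$ inside $A\setminus H$.

Finally, let $\kappa>\omega$ and let $x\neq y$ be points of $P$. Take $u$ from Lemma 2(ii). Then $L=u[P]$ has weight $<\kappa$. Applying (b) to $u$ and the screen $(L\cap[0,\frac12],\,L\cap[\frac12,1])$ gives a clopen set containing $x$ but not $y$. Since $P$ is compact, it is zero-dimensional. ∎

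## 5. The exception at κ = ω is necessary

This section is not used in the proof above.

**Proposition.** *There is an $\omega$-Parovičenko compact median space that contains an arc.*

*Proof.* Let $L_0$ be a point. Given a finite median space $L_n$, let $\Sigma_n$ be the set of its screens, and put
$$L_{n+1}=\bigl\{(z,\varepsilon)\in L_n\times\{0,1\}^{\Sigma_n}:\ z\in E_{\varepsilon(\sigma)}\text{ for every }\sigma=(E_0,E_1)\in\Sigma_n\bigr\}.$$
This set is stable, being an intersection of unions of two convex sets. It projects onto $L_n$. For each $\sigma=(E_0,E_1)$ and $i\in\{0,1\}$, its halfspace $\{\varepsilon(\sigma)=i\}$ projects onto $E_i$.

Let $P=(\varprojlim L_n)\times[0,1]$, with the natural epimorphisms $p_n\colon P\to L_n$. An epimorphism $q$ of $P$ onto a finite space $L$ is constant on each copy of $[0,1]$. By compactness, $q=r\circ p_n$ for some $n$ and some map $r$, which is then an epimorphism.

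Given a screen $(E,F)$ of $L$, let $\sigma=(r^{-1}[E],r^{-1}[F])$ and $H=p_{n+1}^{-1}[\{\varepsilon(\sigma)=0\}]$. Then $q[H]=E$ and $q[P\setminus H]=F$. So $P$ satisfies (b), and hence (a), for $\kappa=\omega$. ∎

The argument for zero-dimensionality in [KKT, Lemma 4.2] applies the Parovičenko property to $[0,1]$, which requires $\kappa>\omega$.
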